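\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Green functions and the density of gaps]{On Green functions and the density of gaps in the spectrum of quasi-periodic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstein and Schlag proved that a one-frequency Schr\"odinger operator with real-analytic potential has Cantor spectrum wherever its Lyapunov exponent is positive, for Diophantine frequencies off a set of Hausdorff dimension zero. We give a short, self-contained proof which works for every irrational frequency, the generality recently reached by Ge, Jitomirskaya and You. Convexity of the Lyapunov exponent in the imaginary part of the phase produces a linear functional which annihilates the diagonal of the Green function. A Wronskian identity carries this over to certain quadratic expressions, and averaging these along the lattice yields a gap. The proof uses no large deviation estimates, localization, duality or reducibility.
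\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec:intro}

The purpose of this paper is to show by elementary means that gaps are dense in the spectrum of
\begin{equation}\label{eq:H}
[H(x)\psi](n)=-\psi(n-1)-\psi(n+1)+V(x+n\omega)\psi(n),\qquad \psi\in\ell^2(\IZ),
\end{equation}
in the regime of positive Lyapunov exponents. Throughout, $V:\IR\to\IR$ is real-analytic and $1$-periodic, and $\omega$ is irrational. The spectrum of $H(x)$ is then a set $\Sigma_\omega$ independent of $x\in\IR$, see~\cite{AvrSim}.

For large cosine-like potentials, Sinai~\cite{Sin} traced the gaps to resonances between two eigenvalues, one increasing and one decreasing in~$x$. For the cosine itself, Puig~\cite{Pui} derived Cantor spectrum at Diophantine frequencies from duality and the simplicity of eigenvalues, and Avila and Jitomirskaya~\cite{AviJit} completed the proof for all irrational frequencies. The result for general analytic potentials is due to Goldstein and Schlag \cite[Theorem~1.1]{GolSch2}: if the Lyapunov exponent is positive for all $(\omega,E)\in(\omega',\omega'')\times(E',E'')$, then $\Sigma_\omega\cap(E',E'')$ is a Cantor set for every Diophantine $\omega\in(\omega',\omega'')$ outside a set $\Omega$ of Hausdorff dimension zero. Their proof is a multiscale analysis which builds on~\cite{GolSch1}.

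Two other proofs have appeared recently. Ge, Jitomirskaya and You~\cite{GeJitYou3}, extending \cite{GeJitYou1,GeJitYou2}, treat all irrational frequencies. They develop Kotani theory for the finite-dimensional center of the Aubry dual equation, and then apply renormalization and almost reducibility to the resulting unitary cocycles. Han, Schlag and Yang~\cite{HanSchYan} simplify the finite volume argument of~\cite{GolSch2} and treat every Diophantine frequency. They use large deviation estimates, H\"older continuity of the integrated density of states, bounds on the slopes and the separation of Dirichlet eigenvalues, and Avila's global theory~\cite{Avi}. The proof below needs none of these tools. It relies only on textbook facts about harmonic functions and self-adjoint operators, and on the equidistribution of irrational rotations.

To state the theorem, fix $\rho>0$ such that $V$ extends to a bounded holomorphic function on $|\Im z|<\rho$, and set
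\[
A(z,E)=\begin{bmatrix}V(z)-E&-1\\1&0\end{bmatrix},\qquad
M_N(z,E)=A(z+(N-1)\omega,E)\cdots A(z,E).
\]
For $|y|<\rho$ and $E\in\IC$ the Lyapunov exponent is
\begin{equation}\label{eq:L}
L(y,E)=\lim_{N\to\infty}L_N(y,E),\qquad L_N(y,E)=\frac1N\int_0^1\log\|M_N(x+iy,E)\|\,dx .
\end{equation}

\begin{theorem}\label{th:main}
Let $\omega$ be irrational, and suppose that $L(0,E)>0$ for all $E\in(E',E'')$. Then $\Sigma_\omega\cap(E',E'')$ is a Cantor set. That is, this relatively closed (possibly empty) subset of $(E',E'')$ is nowhere dense and has no isolated points.
\end{theorem}

In particular, \cite[Theorem~1.1]{GolSch2} holds with $\Omega=\emptyset$ and without the Diophantine condition. In this generality the statement is due to~\cite{GeJitYou3}, and our contribution is the proof. The argument is qualitative. It does not address the finite volume estimates or the localization theorem which are also proved in~\cite{GolSch2}.

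The proof runs as follows. Let $G=(H-E)^{-1}$. The function $L$ is convex in~$y$, and wherever $G$ exists its slope is $2\pi$ times an integer (Section~\ref{sec:tools}). If $L(0,E)>0$ with $E$ real, then $G$ exists at almost every height~$y$ (Section~\ref{sec:heights}). Given an interval of such energies, choose an energy in it and a height $y_0>0$ at which the slope $2\pi k$ is least. For nearby real energies the tangent line to $L(\cdot,E)$ at $y_0$ then touches the graph at $y=0$. The graph stays above this tangent for \emph{every} potential, so their distance at $y=0$ is stationary under perturbations of~$V$. This gives a linear functional $\Phi$ which vanishes on all analytic multiples of the entries $G_{nn}$ (Section~\ref{sec:variation}). Since the equation is of second order, $G_{00}G_{nn}-G_{0n}^2$ is linear in the diagonal entries when $n$ is even. Therefore
\[
\Phi(G_{00}G_{nn})=\Phi(G_{0n}^2).
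\]
The right-hand side tends to zero as $n\to\infty$, whereas the averages of the left-hand side have a strictly negative limit unless $k=0$. Finally, $k=0$ means that we are in a gap (Section~\ref{sec:proof}).

Several ingredients have earlier sources. The integer $k$ is Avila's acceleration. Its use to produce the harmonic function $L(y_0,E)-2\pi ky_0$, and the idea of differentiating that function in the potential, come from~\cite{Avi}. Proposition~\ref{prop:heights} is a special case of a result of Avila, Jitomirskaya and Sadel~\cite{AviJitSad}, for which we supply a short proof. Both \cite{GeJitYou3} and \cite{HanSchYan} begin with an energy of minimal acceleration. Proposition~\ref{prop:stationary} is a phase-averaged relative of Kotani's reflectionless identity~\cite{Kot}. Identities of that kind, with analytic continuation across a hypothetical interval of spectrum, are central to \cite{AviJit,GeJitYou3}, and the Wronskian is the final obstruction in \cite{Pui,GeJitYou3}. What we believe to be new is the variational derivation of Proposition~\ref{prop:stationary} and the argument of Section~\ref{sec:proof}. Together they remove the need to construct any resonance.

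\section{A review of the basic tools}\label{sec:tools}

Let $\cA$ be the real algebra of bounded, $1$-periodic, holomorphic functions on $|\Im z|<\rho$ which are real on~$\IR$. For a $1$-periodic function $F$ we write
\[
\la F\ra_y=\int_0^1F(x+iy)\,dx .
\]

\medskip\noindent{\em (a) The Lyapunov exponent}

\medskip
For $2\times2$ matrices we use the Hilbert--Schmidt norm. For fixed $E$ the function $u_N(z)=N^{-1}\log\|M_N(z,E)\|$ is then smooth and subharmonic. Since $\det A=1$ and $A^{\pm1}$ are bounded,
\begin{equation}\label{eq:uN}
0\le u_N\le C,\qquad |u_N(z+\omega)-u_N(z)|\le C/N .
\end{equation}
It follows that $L_N=\la u_N\ra_y$ and $L$ are convex in~$y$. By subadditivity $L=\inf_NL_N$, so $L$ is upper semicontinuous in~$E$. As $V$ is real, $L(-y,\bar E)=L(y,E)$.

\medskip\noindent{\em (b) The Green function}

\medskip
Define $H(z)$ by \eqref{eq:H} for complex phases as well, and put $v_n=V(z+n\omega)-E$. Suppose that $H(z)-E$ is invertible, and let $G_{mn}=G_{mn}(z,E)$ be the entries of its inverse. Then $G_{mn}=G_{nm}$, $G_{nn}(z,E)=G_{00}(z+n\omega,E)$, and
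\begin{equation}\label{eq:HG}
v_nG_{nm}-G_{n-1,m}-G_{n+1,m}=\delta_{nm}.
\end{equation}
Taking $n=m=-1$ shows that the vector $(G_{0m},G_{-1,m})$ is nonzero for some $m\in\{-1,-2\}$. It is the initial condition $(\psi_+(0),\psi_+(-1))$ of a solution of $H(z)\psi=E\psi$ which is square summable at $+\infty$. Likewise, some $m\in\{0,1\}$ gives a nonzero solution $\psi_-$ which is square summable at $-\infty$. These solutions are unique up to scalar factors because Wronskians are constant, and they are independent because $E$ is not an eigenvalue. With the normalization
\begin{equation}\label{eq:wronski}
\psi_-(n+1)\psi_+(n)-\psi_-(n)\psi_+(n+1)=1
\end{equation}
one has the usual formula
\begin{equation}\label{eq:green}
G_{mn}=\psi_-(m)\psi_+(n),\qquad m\le n .
\end{equation}
None of this requires the potential to be real.

\begin{defi}
We denote by $\cU$ the set of those $(y,E)\in(-\rho,\rho)\times\IC$ for which $H(x+iy)-E$ is invertible for every $x\in\IR$.
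\end{defi}

By compactness and the Neumann series, $\cU$ is open, and a compact subset of $\cU$ remains in $\cU$ under small uniform perturbations of~$V$. The set $\cU$ is invariant under $(y,E)\mapsto(-y,\bar E)$, and it contains $(0,E)$ for every $E\in\IC\setminus\Sigma_\omega$.

\medskip\noindent{\em (c) The derivatives of the Lyapunov exponent}

\medskip
Given $W\in\cA$, we mark the objects associated with the potential $V+tW$ by a superscript~$t$. We write $2\partial_E=\partial_{\Re E}-i\partial_{\Im E}$.

\begin{lemma}\label{lem:deriv}
Near any point of $\cU$, and for small real $t$, the function $L^t(y,E)$ is smooth in $(y,E,t)$ and harmonic in~$E$. Moreover,
\begin{equation}\label{eq:deriv}
\partial_yL^t\in2\pi\IZ,\qquad 2\partial_EL^t=-\la G^t_{00}\ra_y,\qquad \partial_tL^t=\Re\la WG^t_{00}\ra_y .
\end{equation}
Finally, $\partial_yL(0,E)=0$ for all $E\in\IC\setminus\Sigma_\omega$.
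\end{lemma}

\begin{proof}
We allow $t$ to be complex and omit the superscript. By their description in (b), the lines spanned by the columns $\Psi_\pm=(\psi_\pm(0),\psi_\pm(-1))^T$ are holomorphic in $(z,E,t)$ and $1$-periodic in~$z$. A smooth closed curve in $\IC\mathbb P^1$ omits a point. Hence there is a linear form $\ell$ with $\ell(\Psi_-)\ne0$ for all $x$ and all $(y,E,t)$ near the given point. Normalize by $\ell(\Psi_-)=1$ and \eqref{eq:wronski}. Then $B=[\Psi_-,\Psi_+]$ is holomorphic and periodic, with $\det B=1$. By the uniqueness of $\psi_\pm$,
\[
T(z):=B(z+\omega)^{-1}A(z)B(z)=\begin{bmatrix}\lambda(z)&0\\0&\lambda(z)^{-1}\end{bmatrix}
\]
for some holomorphic $\lambda\ne0$. Equidistribution gives $L=\big|\la\log|\lambda|\ra_y\big|$, and the mean is nonnegative because $\psi_+(n)\to0$ as $n\to+\infty$. Write $\lambda=\exp(-2\pi ikz+\theta)$, where $k\in\IZ$ and $\theta$ is holomorphic and periodic. Then
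\[
L=2\pi ky+\Re\la\theta\ra_y ,
\]
and $\la\theta\ra_y$ is independent of $y$ and holomorphic in $(E,t)$. This proves the regularity statements and the first part of \eqref{eq:deriv}.

Let a dot denote the derivative in $E$ or in $t$. Then
\[
T^{-1}\dot T=B^{-1}A^{-1}\dot AB+B^{-1}\dot B-T^{-1}(B^{-1}\dot B)(\cdot+\omega)\,T .
\]
Since $T$ is diagonal, the upper left entries of the last two terms cancel upon averaging in~$x$. Also $A^{-1}\dot A=\left[\begin{smallmatrix}0&0\\-\dot v_0&0\end{smallmatrix}\right]$, so the upper left entry of the first term is $\dot v_0\psi_+(0)\psi_-(0)=\dot v_0G_{00}$. Thus $\la\dot\theta\ra_y=\la\dot v_0G_{00}\ra_y$, where $\dot v_0=-1$ or $\dot v_0=W$. This gives the rest of \eqref{eq:deriv}.

On the connected set $\IC\setminus\Sigma_\omega$ the function $\partial_yL(0,E)$ is continuous with values in $2\pi\IZ$, hence constant. It vanishes for large real $E$, because $L(\cdot,E)$ is then even.
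\end{proof}

\section{Invertibility at almost every height}\label{sec:heights}

Positivity of the Lyapunov exponent enters only through the next proposition. In \cite[Sections~2--4]{AviJitSad} it is obtained, in the language of dominated cocycles, from a Brownian motion argument and a comparison of the scales $N$ and $2N$. We keep the comparison of scales. In place of Brownian motion we estimate the Fourier coefficients of $u_N$, using almost invariance as in~\cite{BouGol} together with Kato's inequality.

\begin{prop}\label{prop:heights}
Fix $E$. For almost every $y\in(-\rho,\rho)$ with $L(y,E)>0$ one has $(y,E)\in\cU$.
\end{prop}

\begin{proof}
We first show that $u_N$ is nearly constant on most horizontal lines. For $m\ne0$ let
\[
c(y)=c_{N,m}(y)=\int_0^1u_N(x+iy)e^{-2\pi imx}\,dx .
\]
By \eqref{eq:uN}, $|e^{2\pi im\omega}-1|\,|c_{N,m}|\le C/N$. Thus $c_{N,m}\to0$ uniformly as $N\to\infty$, for each fixed~$m$.

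Since $\Delta u_N\ge0$, its Fourier coefficients in $x$ are bounded by its mean. In other words, $|c''-4\pi^2m^2c|\le L_N''$, where primes denote derivatives in~$y$. For $\delta>0$ put $w=(|c|^2+\delta)^{1/2}$. Then $|w'|\le|c'|$, and so
\[
w''=\frac{\Re(\bar cc'')+|c'|^2-|w'|^2}{w}\ge4\pi^2m^2\frac{|c|^2}{w}-L_N'' .
\]
Multiply by a test function $0\le\chi\in C_c^\infty(-\rho,\rho)$, integrate by parts, and let $\delta\to0$. The result is
\[
4\pi^2m^2\int\chi\,|c_{N,m}|\,dy\le\int\chi''\,(|c_{N,m}|+L_N)\,dy\le C_\chi ,
\]
uniformly in $N$ and $m$. By dominated convergence for the sum over $m$, the functions $\sigma_N=\sum_{m\ne0}|c_{N,m}|$ tend to zero in $L^1_{\rm loc}$. Fatou's lemma now gives $\liminf_N(\sigma_N(y)+\sigma_{2N}(y))=0$ for almost every~$y$.

Fix such a $y$, with $\gamma=L(y,E)>0$. Since $|u_N(x+iy)-L_N(y,E)|\le\sigma_N(y)$ for all $x$, there are arbitrarily large $N$ for which $u_N\le5\gamma/4$ and $u_{2N}\ge3\gamma/4$ on the entire line $\Im z=y$. We can therefore fix $N$ with
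\begin{equation}\label{eq:twoscale}
\min_x\|M_{2N}(x+iy,E)\|\ge3\max_x\|M_N(x+iy,E)\| .
\end{equation}

It remains to deduce invertibility. For $P,Q\in SL(2,\IC)$ and $\xi\in\IC^2$ one has
\begin{equation}\label{eq:PQ}
\|PQ\|\,|\xi|\le|P\xi|\,\|Q\|+\|P\|\,|Q^{-1}\xi| .
\end{equation}
Indeed, replacing $P,Q$ by $PU,U^{-1}Q$ with $U\in SU(2)$ reduces this to $\xi=e_1$. In that case, expand $PQ$ as the sum of two products of a column of $P$ with a row of $Q$, and note that the second row of $Q$ has length $|Q^{-1}e_1|$.

Let $z=x+iy$, $\psi\in\ell^2(\IZ)$ and $f=(H(z)-E)\psi$. The vectors $\Psi(n)=(\psi(n),\psi(n-1))^T$ satisfy $\Psi(n+1)=A(z+n\omega,E)\Psi(n)-f(n)e_1$. Apply \eqref{eq:twoscale} and \eqref{eq:PQ} to $P=M_N(z+n\omega,E)$ and $Q=M_N(z+(n-N)\omega,E)$. This gives
\begin{align*}
3|\Psi(n)|&\le|P\Psi(n)|+|Q^{-1}\Psi(n)|\\
&\le|\Psi(n+N)|+|\Psi(n-N)|+C_N\sum_{|j-n|\le N}|f(j)| .
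\end{align*}
Taking $\ell^2$ norms in $n$ yields $\|\psi\|\le(2N+1)C_N\|f\|$. Thus $H(z)-E$ is bounded below. So is its adjoint, which is its entrywise complex conjugate. Hence $H(z)-E$ is invertible.
\end{proof}

\section{The least slope and variations of the potential}\label{sec:variation}

In this section $I\subset\IR$ is a nonempty open interval on which $L(0,E)>0$.

\begin{lemma}\label{lem:least}
There exist $y_0\in(0,\rho)$, an integer $k\ge0$, and a disk $\cD=\{|E-E_0|<2r\}$ with $E_0\in\IR$ and $\cD\cap\IR\subset I$, such that
\begin{equation}\label{eq:slope}
(\pm y_0,E)\in\cU,\qquad\partial_yL(\pm y_0,E)=\pm2\pi k\qquad\text{for all }E\in\overline\cD,
\end{equation}
and such that the functions
\[
d_\pm(E)=L(0,E)-L(\pm y_0,E)+2\pi ky_0
\]
are nonnegative on $\cD$ and vanish on $\cD\cap\IR$.
\end{lemma}

\begin{proof}
For $E\in I$ the function $L(\cdot,E)$ is even and convex, so it is positive and nondecreasing on $[0,\rho)$. By Proposition~\ref{prop:heights}, $(y,E)\in\cU$ for almost every~$y$. On the nonempty set $\cU\cap((0,\rho)\times I)$ the function $\partial_yL/2\pi$ takes nonnegative integer values. Let $k$ be the least of them, attained at $(y_0,E_0)$. For small $r$, Lemma~\ref{lem:deriv} gives \eqref{eq:slope} at $y_0$, and the symmetry $(y,E)\mapsto(-y,\bar E)$ gives it at $-y_0$.

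A convex function lies above its tangent lines, so $d_\pm\ge0$. Now let $E\in\cD\cap\IR$. For almost every $y\in(0,y_0)$ we have $\partial_yL(y,E)\ge2\pi k$ by minimality, and $\partial_yL(y,E)\le2\pi k$ by convexity. Integration over $(0,y_0)$ gives $d_+(E)=0$, and $d_-(E)=d_+(E)$ by evenness.
\end{proof}

We fix these objects, and put $\cD_+=\cD\cap\{\Im E>0\}$ and $J=[E_0-r,E_0+r]$. Consider the holomorphic functions
\[
g(E)=\la G_{00}(\cdot,E)\ra_0\quad(E\in\cD_+),\qquad h(E)=\la G_{00}(\cdot,E)\ra_{y_0}\quad(E\in\cD).
\]

\begin{lemma}\label{lem:reflect}
The function $g$ extends holomorphically from $\cD_+$ to $\cD$. If $k=0$, then $g$ is real on~$J$. If $k>0$, then $\Re(g^2-h^2)<0$ on~$J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deriv}, the functions $d_\pm$ are harmonic in $\cD_+$, where
\[
2\partial_Ed_+=h(E)-g(E),\qquad2\partial_Ed_-=\overline{h(\bar E)}-g(E).
\]
They are nonnegative and upper semicontinuous on $\cD$, and vanish on $\cD\cap\IR$. Hence they are continuous at the points of $\cD\cap\IR$. By Schwarz reflection, their restrictions to $\cD_+$ extend harmonically to $\cD$, and this extends~$g$. Let $a_\pm$ be the upward normal derivatives of $d_\pm$ on~$J$. The tangential derivatives vanish, so
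\[
g-h=ia_+,\qquad g-\bar h=ia_-\qquad\text{on }J .
\]
Thus $\Re g=\Re h$ and $a_\pm=\Im g\mp\Im h$ on $J$. Consequently
\[
2\Im g=a_++a_-,\qquad\Re(g^2-h^2)=-a_+a_- .
\]

If $k=0$, then \eqref{eq:slope} and convexity make $L(\cdot,E)$ constant on $[-y_0,y_0]$ for every $E\in\cD$. So $d_\pm\equiv0$ and $a_\pm=0$.

Let $k>0$. If $d_\pm(E)=0$ for some $E\in\cD_+$, then $L(\cdot,E)$ coincides between $0$ and $\pm y_0$ with its tangent line of slope $\pm2\pi k$. This contradicts $\partial_yL(0,E)=0$. Hence $d_\pm>0$ in $\cD_+$, and Hopf's boundary lemma gives $a_\pm>0$ on~$J$.
\end{proof}

Let $\Gamma$ be the upper semicircle with diameter $J$, oriented from $E_0-r$ to $E_0+r$, and let
\[
\phi(E)=\big(r^2-(E-E_0)^2\big)^2 .
\]
Then $\phi>0$ in the interior of $J$, and $|\phi(E)|=4r^2(\Im E)^2$ on~$\Gamma$. From now on we regard the $G_{mn}$ as functions on the set
\[
X=\{(z,E):\Im z\in\{0,y_0\},\ E\in\cD_+\}.
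\]
By self-adjointness at height $0$, and by compactness at height $y_0$,
\begin{equation}\label{eq:bound}
|G_{mn}(z,E)|\le C/\Im E\qquad\text{on }X,\text{ uniformly in }m,n .
\end{equation}
For a continuous function $F$ on $X$ which is $1$-periodic in $z$ and satisfies $|F|\le C(\Im E)^{-2}$, define
\begin{equation}\label{eq:Phi}
\Phi(F)=\Re\int_\Gamma\phi(E)\,\big(\la F(\cdot,E)\ra_0-\la F(\cdot,E)\ra_{y_0}\big)\,dE .
\end{equation}
The integrand is bounded, and $\Phi$ is linear over~$\IR$.

\begin{defi}
Let $\cA[E]$ be the ring of polynomials in $E$ with coefficients in $\cA$. We denote by $\cM$ the $\cA[E]$-module of functions on $X$ generated by $1$ and the diagonal entries $G_{nn}$, $n\in\IZ$.
\end{defi}

\begin{prop}\label{prop:stationary}
The functional $\Phi$ vanishes on $\cM$.
\end{prop}

\begin{proof}
Every real polynomial is a difference of two real polynomials which are nonnegative on~$J$. It therefore suffices to treat $F=q(E)W(z)$ and $F=q(E)W(z)G_{nn}$, where $W\in\cA$ and $q$ is a real polynomial with $q\ge0$ on~$J$. In the first case, $\la W\ra_0=\la W\ra_{y_0}$ by Cauchy's theorem. In the second, a shift of $x$ by $n\omega$ reduces matters to $n=0$.

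Consider the potentials $V+tW$ with $t$ real and small. They belong to $\cA$, so Lemma~\ref{lem:deriv} applies to each of them. The relations \eqref{eq:slope} persist with the same $k$, since the slope is continuous in $t$ and lies in $2\pi\IZ$. The bound \eqref{eq:bound} holds uniformly in~$t$. By convexity,
\begin{equation}\label{eq:dt}
d^t_+(E)=L^t(0,E)-L^t(y_0,E)+2\pi ky_0\ge0\qquad\text{on }\cD .
\end{equation}
For $E\in\cD_+$, Lemma~\ref{lem:deriv} gives $\partial_td_+^t=\Re b_t$, where
\[
b_t=\la WG^t_{00}\ra_0-\la WG^t_{00}\ra_{y_0}.
\]
This function is continuous in $(t,E)$, holomorphic in $E\in\cD_+$, and bounded by $C/\Im E$. For $0<\eps<r$, Cauchy's theorem lets us deform $J$ to $\Gamma$, and we obtain
\[
\int_J(\phi q)(E)\,(d_+^t-d_+)(E+i\eps)\,dE=\int_0^t\Re\int_\Gamma(\phi q)(E)\,b_s(E+i\eps)\,dE\,ds .
\]
Let $\eps\to0$. On the left, $d_+^t\ge0$ by \eqref{eq:dt}, while $d_+(E+i\eps)\to0$ uniformly on $J$ by the continuity noted in the proof of Lemma~\ref{lem:reflect}. On the right the integrand is uniformly bounded. Hence
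\[
\int_0^t\Phi(qWG^s_{00})\,ds\ge0
\]
for all small $t$ of either sign. The integrand is continuous in $s$, by dominated convergence. It must therefore vanish at $s=0$.
\end{proof}

\section{A quadratic identity and the proof of Theorem~\ref{th:main}}\label{sec:proof}

We keep the notation of the previous section. The next lemma is purely algebraic. The identities in its proof have the same coefficients on both lines $\Im z=0$ and $\Im z=y_0$.

\begin{lemma}\label{lem:quadratic}
For every even $n\ge0$ one has $G_{00}G_{nn}-G_{0n}^2\in\cM$.
\end{lemma}

\begin{proof}
By \eqref{eq:green}, for $n\ge0$,
\[
G_{00}G_{nn}-G_{0n}^2=p_nG_{0n},\qquad p_n=\psi_+(0)\psi_-(n)-\psi_-(0)\psi_+(n).
\]
Here $p_0=0$, $p_1=1$ by \eqref{eq:wronski}, and $p_{n+1}=v_np_n-p_{n-1}$. Since $v_n\in\cA[E]$, also $p_n\in\cA[E]$. So it suffices to show that $G_{0n}\in\cM$ for even $n\ge0$.

Write $\equiv$ for equality modulo $\cM$. Equation \eqref{eq:HG} with $m=n$, and the difference of the equations with $m=n\pm1$, give
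\begin{align*}
G_{n,n+1}+G_{n-1,n}&=v_nG_{nn}-1\equiv0,\\
v_n(G_{n,n+1}-G_{n-1,n})&=G_{n+1,n+1}-G_{n-1,n-1}\equiv0 .
\end{align*}
The first line shows that $G_{n,n+1}\equiv(-1)^nG_{01}$. The second then shows that $v_nG_{01}\equiv0$ for every~$n$. For $n\ge1$ we have $G_{0,n+1}=v_nG_{0n}-G_{0,n-1}$. By induction, $G_{0n}\equiv0$ for even $n\ge0$ and $G_{0n}\equiv\pm G_{01}$ for odd $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $I\subset(E',E'')$ be any nonempty open interval, and apply Section~\ref{sec:variation} to it. By Proposition~\ref{prop:stationary} and Lemma~\ref{lem:quadratic},
\begin{equation}\label{eq:average}
\Phi\Big(G_{00}\cdot\frac1N\sum_{j=1}^NG_{2j,2j}\Big)=\Phi\Big(\frac1N\sum_{j=1}^NG_{0,2j}^2\Big)
\end{equation}
for all $N\ge1$. Fix $(z,E)\in X$ and let $N\to\infty$. The average on the right tends to zero, because the rows of $G$ are square summable. On the left, $G_{2j,2j}(z,E)=G_{00}(z+2j\omega,E)$ and $2\omega$ is irrational. So that average tends to $g(E)$ if $\Im z=0$, and to $h(E)$ if $\Im z=y_0$. By \eqref{eq:bound} and the choice of $\phi$, dominated convergence applies to both sides of \eqref{eq:average}. As $g$ and $h$ are holomorphic in $\cD$, we conclude that
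\[
0=\Re\int_\Gamma\phi\,(g^2-h^2)\,dE=\int_J\phi\,\Re(g^2-h^2)\,dE .
\]
By Lemma~\ref{lem:reflect} this forces $k=0$, and then $g$ is real on~$J$.

The rest is standard. For a Borel set $S\subset\IR$ let $\Pi_S(x)$ be the spectral projection of $H(x)$, and let $\nu(S)=\int_0^1(\Pi_S(x))_{00}\,dx$ be the density of states. Since $(\Pi_S(x))_{nn}=(\Pi_S(x+n\omega))_{00}$,
\begin{equation}\label{eq:trace}
\int_0^1\operatorname{tr}\Pi_S(x)\,dx=\sum_{n\in\IZ}\nu(S)\in\{0,\infty\}.
\end{equation}
In $\cD_+$ we have $g(E)=\int(s-E)^{-1}\,d\nu(s)$. This function has continuous real boundary values on $J$, so the Stieltjes inversion formula gives $\nu(J^\circ)=0$, where $J^\circ$ is the interior of~$J$. By \eqref{eq:trace}, $\Pi_{J^\circ}(x)=0$ for almost every $x$. Thus $J^\circ\subset I$ is disjoint from $\Sigma_\omega$. As $I$ was arbitrary, $\Sigma_\omega\cap(E',E'')$ is nowhere dense.

Isolated points are excluded by Pastur's argument~\cite{Pas}. An isolated point $E$ of $\Sigma_\omega$ would be an eigenvalue of every $H(x)$, and it would be simple because Wronskians are constant. The left-hand side of \eqref{eq:trace} would then equal $1$ for $S=\{E\}$, which is impossible.
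\end{proof}

\end{document}
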